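\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\RT}{RT}
\DeclareMathOperator{\OOT}{OOT}
\DeclareMathOperator{\rpp}{rpp}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\cOOT}{\mathcal{OOT}}
\newcommand{\lm}{{\lambda/\mu}}
\newcommand{\PF}{{P\setminus F}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Okounkov--Olshanski formula for skew shifted shapes\\ and skew $d$-complete posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Okounkov--Olshanski formula writes the number of standard tableaux of shape $\lm$ as a sum of nonnegative products over semistandard tableaux of shape $\mu$. Morales and Zhu counted its nonzero terms, found two $q$-analogues, and asked for versions of the formula for skew shifted shapes and skew $d$-complete posets. We give such a formula for every colored $d$-complete poset, finite or infinite, and every ordering of its colors. Among finite minuscule heaps, it holds only for the $d$-complete ones. We extend both $q$-analogues to all finite $d$-complete posets. We count the nonzero terms by a Pfaffian for shifted shapes, and in polynomial time for all finite $d$-complete posets. Finally, we show that the proportionality between standard tableaux and nonzero terms, found by Morales and Zhu for thick zigzags, holds for a staircase with any inner shape.
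\end{abstract}

\section{Introduction}
Few families of posets $P$ have a simple formula for their number $e(P)$ of linear extensions. The best known are Young diagrams, shifted Young diagrams and rooted trees. All three belong to Proctor's class of \emph{$d$-complete posets} \cite{Pro}, for which the hook length formula
\[
e(P)=\frac{|P|!}{\prod_{u\in P}h(u)}
\]
holds by a theorem of Peterson and Proctor (see \cite{NO}).

For the number $f^\lm$ of standard tableaux of a skew shape, the product is replaced by a positive sum of products. One such formula is due to Naruse \cite{Nar}, and Naruse and Okada \cite{NO} extended it to $d$-complete posets. This paper is about an older one. Let $\RT(\mu,d)$ be the set of \emph{reverse tableaux} of shape $\mu$ with entries in $\{1,\dots,d\}$; their rows weakly decrease and their columns strictly decrease. Let $c(i,j)=j-i$ be the content of a cell.

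\begin{theorem}[Okounkov--Olshanski \cite{OO}]\label{thm:oof}
If $\lambda$ has $d$ parts, then
\begin{equation}\label{eq:oof}\tag{OOF}
f^\lm=\frac{|\lm|!}{\prod_{u\in[\lambda]}h(u)}\sum_{T\in\RT(\mu,d)}\ \prod_{u\in[\mu]}\bigl(\lambda_{T(u)}-c(u)\bigr).
\end{equation}
\end{theorem}

Morales and Zhu \cite{MZ} made a detailed study of \eqref{eq:oof}. Among other results, they proved determinantal formulas for its number $\OOT(\lm)$ of nonzero terms and two $q$-analogues for reverse plane partitions. Later, Morales, Panova and Park \cite{MPP} compared $\OOT(\lm)$ with the number of terms of Naruse's formula, and Panova and Petrov \cite{PP} gave a multivariate version of \eqref{eq:oof}. These results concern ordinary skew shapes. In \cite[\S9.6]{MZ}, Morales and Zhu asked for analogues of \eqref{eq:oof} for skew shifted shapes and skew $d$-complete posets. We answer this question, and extend their $q$-analogues and their enumeration of terms.

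\subsection{The formula for $d$-complete posets}
We orient posets so that the corner $(1,1)$ of a Young diagram is its least element. A $d$-complete poset has a coloring $c\colon P\to I$ that plays the role of the content, and the axioms for this coloring also make sense for infinite posets (Section~\ref{sec:colored}). Number the colors by distinct integers in any way. For an order ideal $F$, a \emph{reverse tableau} of shape $F$ is a map $T\colon F\to\{1,2,\dots\}$ such that, whenever $v$ covers $u$,
\[
T(u)\ge T(v),\qquad\text{with strict inequality if } c(u)>c(v).
\]

In Section~\ref{sec:game} we define nonnegative integer \emph{weights} $a(t,i)$, for $t\ge1$ and $i\in I$, by a simple game on $P$. They take the place of the numbers $\lambda_t-i$. The game also produces a reverse tableau $T_P$ of shape $P$ whose weights $\tilde h(u)=a(T_P(u),c(u))$ are positive. For finite $P$, the $\tilde h(u)$ are the hook lengths in some order (Remark~\ref{rem:hooks}).

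A reverse tableau $T$ of shape $F$ is an \emph{Okounkov--Olshanski tableau} if $a(T(u),c(u))\ne0$ for all $u$, and $T(u)=T_P(u)$ for all but finitely many $u$. Let $\cOOT(\PF)$ be the set of these tableaux.

\begin{theorem}\label{thm:main}
Let $P$ be a colored $d$-complete poset, finite or infinite, and let $F$ be an order ideal with finite complement. Then
\begin{equation}\label{eq:main}
e(\PF)=|\PF|!\sum_{T\in\cOOT(\PF)}\frac{\prod_{u\in F}a(T(u),c(u))}{\prod_{u\in P}\tilde h(u)},
\end{equation}
where the factors of all $u$ with $T(u)=T_P(u)$ are cancelled first. Conversely, a finite minuscule heap for which \eqref{eq:main} holds with $F=\varnothing$ is $d$-complete.
\end{theorem}

For a Young diagram with its contents in the natural order, \eqref{eq:main} is \eqref{eq:oof} term by term. For cylindric shapes it is an explicit series (Corollary~\ref{cor:cyl}). For shifted shapes it takes the following form. Let $g^\lm$ count the standard tableaux of a skew shifted shape, and let $\RT^*(\mu,d)$ be the set of fillings of the shifted diagram of $\mu$ by $1,\dots,d$ with weakly decreasing rows and strictly decreasing columns.

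\begin{theorem}\label{thm:shifted}
Let $\mu\subseteq\lambda$ be strict partitions, where $\lambda$ has $d$ parts. Then
\[
\frac{g^\lm}{|\lm|!}=\frac{g^\lambda}{|\lambda|!}\sum_{T\in\RT^*(\mu,d)}\prod_{u}w(T(u),c(u)),
\qquad
w(t,i)=\begin{cases}\lambda_t& i=0,\\ \lambda_t+\lambda_{t-i}&0<i<t,\\ \lambda_t+t-1-i& i\ge t.\end{cases}
\]
Every term is nonnegative. The term of $T$ is nonzero exactly when $c(u)<\lambda_{T(u)}+T(u)-1$ for all cells $u$.
\end{theorem}

The closest earlier result for shifted shapes is due to Ivanov \cite{Iv1,Iv2}. He expressed $g^\lm$ through factorial Schur $Q$-functions and expanded these over tableaux with primed entries. Theorem~\ref{thm:shifted} needs no primes; its weights resemble those of the excited Young diagrams of Ikeda and Naruse \cite{IN}. For cylindric shapes, a series of Naruse type was proposed by Suzuki and Toyosawa \cite{ST}.

\subsection{$q$-analogues for reverse plane partitions}
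Let $P$ be finite and let $d$ be the largest entry of $T_P$. Let $\rpp_\PF(q)=\sum_\pi q^{|\pi|}$, summed over order-preserving maps $\pi\colon\PF\to\Z_{\ge0}$, where $|\pi|$ is the sum of the values. Given a reverse tableau $T$, call $(u,t)$ \emph{admissible} if $1\le t\le d$ and changing $T(u)$ to $t$ leaves a reverse tableau. Let $p^-(T)$ and $p^+(T)$ be the sums of $a(t,c(u))$ over the admissible pairs with $t<T(u)$ and with $t>T(u)$, respectively.

\begin{theorem}\label{thm:q}
For a finite colored $d$-complete poset $P$, an order ideal $F$, and either sign,
\[
\frac{\rpp_\PF(q)}{\rpp_P(q)}=\sum_{T\in\cOOT(\PF)}q^{p^\pm(T)}\prod_{u\in F}\bigl(1-q^{a(T(u),c(u))}\bigr).
\]
\end{theorem}

For Young diagrams these are \cite[Thms.~1.8 and~1.9]{MZ}. We deduce them from a more general identity, Theorem~\ref{thm:r}. That identity also covers semistandard tableaux, treated for ordinary skew shapes by Chen and Stanley \cite{CS}.

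\subsection{Number of nonzero terms}
Let $\OOT^*(\lm)$ be the number of nonzero terms in Theorem~\ref{thm:shifted}, and let $\mu$ have $\ell$ parts. We set $\binom nk=0$ unless $0\le k\le n$. Define a $d\times d$ matrix $W$ and a $d\times\ell$ matrix $M$ by
\[
W_{it}=\binom{\lambda_i+i-1}{i-t},\qquad M_{ij}=\binom{\lambda_i-\mu_{\ell+1-j}+i-1}{i-1}.
\]
If $d+\ell$ is odd, replace $W$ by the block diagonal matrix $W\oplus(1)$ and append a zero row to $M$. Let $Q_{ij}=\sum_{s<t}(W_{is}W_{jt}-W_{it}W_{js})$.

\begin{theorem}\label{thm:pf}
For strict partitions $\mu\subseteq\lambda$,
\[
\OOT^*(\lm)=\Pf\begin{pmatrix}Q&M\\-M^{\mathsf T}&0\end{pmatrix}.
\]
\end{theorem}

The case $\ell=d$ is the first determinant of \cite[Thm.~1.2]{MZ}; see Remark~\ref{rem:det}. For an arbitrary finite $d$-complete poset, Theorem~\ref{thm:product} gives the number of nonzero terms as the leading coefficient of an explicit product, computable in polynomial time.

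Let $\delta_n=(n-1,\dots,1)$ be the ordinary staircase. By comparing determinants of Genocchi and Euler numbers, Morales and Zhu \cite[\S7.1]{MZ} found that $f^\lm/\OOT(\lm)$ is a simple product for the thick zigzags $\delta_{n+2k}/\delta_n$. It turns out that the inner shape can be arbitrary.

\begin{theorem}\label{thm:stair}
For every partition $\mu\subseteq\delta_n$,
\[
f^{\delta_n/\mu}=|\delta_n/\mu|!\ \OOT(\delta_n/\mu)\prod_{u\in[\delta_n/\mu]}\frac{2}{n-c(u)}.
\]
\end{theorem}

\subsection*{Outline}
Section~\ref{sec:prelim} defines the posets and the weights. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:special} computes the weights for ordinary, shifted and cylindric shapes. Section~\ref{sec:q} treats the $q$-analogues and Section~\ref{sec:count} the number of nonzero terms. Section~\ref{sec:final} discusses the relation with Schubert calculus and what remains open.

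\section{Preliminaries}\label{sec:prelim}

\subsection{Colored $d$-complete posets}\label{sec:colored}
Let $I$ be a finite set of integers, called \emph{colors}. Let $m_{ij}$, for $i,j\in I$, be nonnegative integers with $m_{ii}=0$, such that $m_{ij}=0$ if and only if $m_{ji}=0$. Colors $i,j$ are \emph{adjacent} if $m_{ij}>0$. Let $P$ be a poset in which every element has finitely many elements above it, and let $c\colon P\to I$ be surjective. If $P$ is infinite, we assume that the adjacency graph on $I$ is connected. For $S\subseteq P$ put $m_i(S)=\sum_{u\in S}m_{i,c(u)}$.

\begin{definition}
We call $P$ a \emph{colored $d$-complete poset} if the following hold.
\begin{itemize}
\item[(C1)] Elements with equal or adjacent colors are comparable. If $v$ covers $u$, then $c(u)$ and $c(v)$ are adjacent.
\item[(C2)] If $p<p'$ are consecutive elements of color $i$, then $m_i(\{u:p<u<p'\})=2$.
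\item[(C3)] If $p$ is the least element of color $i$, then $m_i(\{u:u<p\})\le1$.
\end{itemize}
A finite $P$ satisfying (C1) and (C2) is a \emph{minuscule heap}.
\end{definition}

Up to reversing the order, these axioms are due to Stembridge \cite{Ste2} for finite posets and to Strayer \cite{Str} in general. Every $d$-complete poset in Proctor's sense, with its order reversed, has such a coloring with all $m_{ij}\le1$ \cite{Pro,Ste2}.

From now on, an \emph{ideal} is an order ideal of $P$ with finite complement.

\subsection{Charges}
Let $B$ be an ideal and $i$ a color. If $B$ has elements of color $i$, let $b$ be the greatest one. If $P\setminus B$ has elements of color $i$, let $p$ be the least one. Define the \emph{charge} $\sigma_i(B)$ by whichever of the formulas
\begin{equation}\label{eq:charge}
\sigma_i(B)=-1+m_i(\{u\in B:u>b\}),\qquad \sigma_i(B)=1-m_i(\{u\notin B:u<p\})
\end{equation}
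applies. When both apply they agree, by (C1) and (C2).

\begin{lemma}\label{lem:charge}
Let $B\subseteq A$ be ideals.
\begin{itemize}
\item[(a)] If $b$ is a maximal element of $B$ and has color $i$, then $\sigma_i(B)=-1$ and $\sigma_i(B\setminus b)=1$. If $A\setminus B$ has $n_j$ elements of color $j$, then for all $i$,
\begin{equation}\label{eq:diff}
\sigma_i(B)-\sigma_i(A)=2n_i-\sum_jm_{ij}n_j.
\end{equation}
\item[(b)] Suppose that $\sigma_i(A)\le0$. Then $\sigma_i(B)\le1$, with equality if and only if $P\setminus B$ has a minimal element of color $i$. Such an element lies in $A$.
\item[(c)] If no maximal element of $B$ has color $i$, then $\sigma_i(B)\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
By (C1), the first expression in \eqref{eq:charge} equals $-1$ exactly when $b$ is maximal in $B$, and the second equals $1$ exactly when $p$ is minimal in $P\setminus B$. This gives the first claim of (a). A maximal element of $B$ whose color $j$ is adjacent to $i$ lies above $b$ and below $p$. Deleting it therefore lowers $\sigma_i$ by $m_{ij}$, and \eqref{eq:diff} follows by deleting one element at a time.

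For (b), if $B$ contains all elements of color $i$, then $\sigma_i(B)\le\sigma_i(A)\le0$. Otherwise use the second expression in \eqref{eq:charge}. A minimal element of $P\setminus B$ of color $i$ lying outside $A$ would force $\sigma_i(A)=1$.

Part (c) follows from the first expression if $B$ has an element of color $i$, and from (C3) if it does not.
\end{proof}

Only part (c) used the axiom (C3).

\subsection{The weights}\label{sec:game}
The weights come from a particular way of playing Mozes's numbers game \cite{Moz}.

\begin{definition}\label{def:game}
A \emph{state} consists of an ideal $A$ and integers $(x_i)_{i\in I}$. Start with $A=P$ and all $x_i=1$. For $t=1,2,\dots$, the $t$th \emph{sweep} visits all the colors in decreasing order. When the color $i$ is visited, it \emph{fires} if
\begin{center}
$x_i>0$, and either $A$ has a maximal element of color $i$ or $\sigma_i(A)=0$.
\end{center}
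In that case set $a(t,i)=x_i$, replace $x_j$ by $x_j+m_{ij}x_i$ for $j\ne i$, replace $x_i$ by $-x_i$, and delete from $A$ its maximal element of color $i$ if there is one. If $i$ does not fire, set $a(t,i)=0$ and leave the state unchanged.
\end{definition}

Number the visits $k=1,2,\dots$ in chronological order. Let $i_k$ and $a_k$ be the color and weight of the $k$th visit, and let $A_k$ be the ideal after it, with $A_0=P$.

\begin{lemma}\label{lem:roots}
\begin{itemize}
\item[(a)] If $A_{k-1}$ has a maximal element of color $i_k$, then the color fires at visit $k$.
\item[(b)] If $P$ is infinite, then $a_k=O(k)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the Kac--Moody root system with $\langle\alpha_i,\alpha_i^\vee\rangle=2$ and $\langle\alpha_j,\alpha_i^\vee\rangle=-m_{ij}$ for $j\neq i$, with simple reflections $s_i$ (see \cite[Ch.~3]{Kac}). Choose a weight $\nu$ with $\langle\nu,\alpha_i^\vee\rangle=\sigma_i(P)$ for all $i$. Suppose that the colors $j_1,\dots,j_l$ have fired so far, and let $w=s_{j_1}\cdots s_{j_l}$. By \eqref{eq:diff} and induction on $l$, the current state satisfies
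\[
x_i=\hgt(w\alpha_i),\qquad \sigma_i(A)=\langle\nu,w\alpha_i^\vee\rangle,
\]
where $\hgt$ is the height. By the firing rule, the roots $\beta_n=s_{j_1}\cdots s_{j_{n-1}}\alpha_{j_n}$ are positive and satisfy $\langle\nu,\beta_n^\vee\rangle\le0$. Hence the word for $w$ is reduced, and $\beta_1,\dots,\beta_l$ are exactly the positive roots that $w^{-1}$ makes negative. Now $x_i\neq 0$, and if $x_i<0$ then $-w\alpha_i$ is one of these roots, so $\sigma_i(A)\ge0$. Thus $\sigma_i(A)=-1$ implies $x_i>0$, which proves (a).

Let $P$ be infinite. By (a), every sweep deletes an element. The charges stay bounded, since $-1\le\sigma_i(A_k)\le\max(1,\sigma_i(P))$. Count the elements of $P\setminus A_k$ by color and divide by $|P\setminus A_k|$. By \eqref{eq:diff}, any limit point of these vectors is a nonzero nonnegative null vector of the Cartan matrix. An indecomposable generalized Cartan matrix with such a vector is of affine type \cite[Thm.~4.3]{Kac}. In affine type there is a positive imaginary root $\delta$, fixed by the Weyl group, such that translation by $\delta$ preserves the set of real roots \cite[Prop.~6.3]{Kac}. Every positive root of the form $\beta_l-n\delta$ with $n\ge0$ is made negative by $w^{-1}$, so there are at most $l$ of them. Hence $\hgt\beta_l\le l\hgt\delta$, which proves (b).
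\end{proof}

By Lemma~\ref{lem:roots}(a) and induction on the number of elements above $u$, every $u\in P$ is eventually deleted. Let $T_P(u)$ be the sweep in which this happens.

\begin{example}
Let $P$ be the double-tailed diamond $u_1<u_2<u_3<\{u_4,u_5\}<v_3<v_2<v_1$, colored by subscripts. The game empties $P$ in four sweeps. The weights are as follows, with deletions in bold.
\[
\begin{array}{c|ccccc}
a(t,i)&i=1&2&3&4&5\\\hline
t=1&\mathbf5&4&3&1&1\\
2&1&\mathbf6&5&2&2\\
3&1&2&\mathbf7&3&3\\
4&\mathbf1&\mathbf2&\mathbf3&\mathbf4&\mathbf4
\end{array}
\]
For $F=\{u_1,u_2\}$ we have $\sum_{t\ge t'}a(t,1)a(t',2)=56$, and \eqref{eq:main} gives $e(\PF)=6!\cdot56/20160=2$.
\end{example}

\subsection{Tableaux as sequences of ideals}
Given $T\colon F\to\{1,2,\dots\}$, assign to $u$ the visit to $c(u)$ in sweep $T(u)$. Then $T$ is a reverse tableau exactly when larger elements are assigned earlier visits. In that case the elements assigned to visits after the $k$th form an ideal $B_k$.

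\begin{lemma}\label{lem:chains}
The map $T\mapsto(B_k)_{k\ge0}$ is a bijection from $\cOOT(\PF)$ to the sequences of ideals with $B_0=F$ such that:
\begin{itemize}
\item[(i)] either $B_k=B_{k-1}$, or $a_k\ne0$ and $B_k$ is $B_{k-1}$ minus a maximal element of color $i_k$;
\item[(ii)] $B_k=A_k$ for all large $k$.
\end{itemize}
Every such sequence satisfies $B_k\subseteq A_k$ for all $k$. If $B_k=A_k$, then $B_l=A_l$ for all $l\ge k$.
\end{lemma}

\begin{proof}
Conditions (i) and (ii) restate the definition of $\cOOT(\PF)$. The inclusion follows by downward induction. Indeed, suppose that $B_k\subseteq A_k$ and $B_{k-1}=B_k\cup\{b\}$. Then $i_k$ fires, so $\sigma_{i_k}(A_{k-1})\le0$, and $b\in A_{k-1}$ by Lemma~\ref{lem:charge}(b). The last claim follows from (i) and the inclusion.
\end{proof}

In particular, if $P$ is emptied in $d$ sweeps, then Okounkov--Olshanski tableaux have entries at most $d$.

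\section{Proof of the Formula}\label{sec:proof}
We show that both sides of \eqref{eq:main} satisfy the same recurrence. We use the raising and lowering operators familiar from minuscule representations \cite{Gr,Str}.

\subsection{An exchange relation}\label{sec:exchange}
For an ideal $A$, let $V_A$ be the real vector space whose basis is the set of ideals $B\subseteq A$. Let $U_iB$ be obtained by adding to $B$ a minimal element of $A\setminus B$ of color $i$, and let $D_iB$ be obtained by deleting a maximal element of color $i$. Either is $0$ if there is no such element. Let $H_iB=\sigma_i(B)B$. Then
\begin{equation}\label{eq:comm}
H_iD_i=D_i,\qquad D_iU_j=U_jD_i\quad(j\ne i).
\end{equation}
For the second identity, either side is nonzero on $B$ exactly when $B$ has a maximal element $b$ of color $i$, the set $A\setminus B$ has a minimal element $p$ of color $j$, and $b\not<p$. Both sides then exchange $b$ for $p$.

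Suppose that $\sigma_i(A)\le0$. By Lemma~\ref{lem:charge}, the basis splits into pairs $\{B,U_iB\}$ with charges $1,-1$, and single ideals of charge $0$ that are killed by $U_i$ and $D_i$. Therefore
\begin{equation}\label{eq:sl2}
D_iU_i-U_iD_i=H_i\qquad\text{on $V_A$, if $\sigma_i(A)\le0$.}
\end{equation}

Let $(A_k,x)$ be the state after visit $k$. Define operators on $V_{A_k}$ by
\[
X_kB=\Bigl(\sum_{u\in A_k\setminus B}x_{c(u)}\Bigr)B,\qquad \Delta_k=X_k-\sum_jU_j.
\]
Let $\Pi_k\colon V_{A_{k-1}}\to V_{A_k}$ be the projection that kills the ideals not contained in $A_k$, and let
\[
R_k=\begin{cases}1+a_kD_{i_k}&\text{if }A_k=A_{k-1},\\ a_k^{-1}\,\Pi_k(1+a_kD_{i_k})&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:exchange}
We have $\Delta_kR_k=R_k\Delta_{k-1}$.
\end{lemma}

\begin{proof}
This is trivial if $a_k=0$. Otherwise put $i=i_k$, $a=a_k$, $X=X_{k-1}$ and $U=\sum_jU_j$. Let $x$ and $x'$ be the numbers before and after the visit. If $B\subseteq A_k$ and $A_k\setminus B$ has $n_j$ elements of color $j$, then \eqref{eq:diff} gives
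\[
\sum_jn_jx_j'=\sum_jn_jx_j+a\,\sigma_i(A_k)-a\,\sigma_i(B).
\]
Here $\sigma_i(A_k)$ is $1$ if an element was deleted and $0$ otherwise. Thus $X_kB=(X-aH_i)B$. Since $U$ preserves the kernel of $\Pi_k$, we get $\Delta_k\Pi_k=\Pi_k(X-aH_i-U)$.

On $V_{A_{k-1}}$ we have $XD_i-D_iX=aD_i$. With \eqref{eq:comm}, this gives
\begin{equation}\label{eq:defect}
(X-aH_i-U)(1+aD_i)-(1+aD_i)(X-U)=a\,(D_iU_i-U_iD_i-H_i).
\end{equation}
The right side vanishes by \eqref{eq:sl2}. Applying $\Pi_k$ finishes the proof.
\end{proof}

\subsection{The recurrence}
\begin{proof}[Proof of \eqref{eq:main}]
For an ideal $B$, let $g_k(B)$ be the coefficient of $A_k$ in $R_k\cdots R_1B$. Let $\varepsilon_k(B)\ge0$ be the sum of the coefficients of $A_k\setminus p$ in the same vector, over all maximal elements $p$ of $A_k$. Write $g(B)\in[0,\infty]$ for the sum over $T$ in \eqref{eq:main} with $F=B$. By Lemma~\ref{lem:chains}, $g_k(B)$ is the part of this sum coming from tableaux with $B_k=A_k$. So $g_k(B)$ increases to $g(B)$, and $g_k(P)=1$.

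By Lemma~\ref{lem:exchange}, $R_k\cdots R_1\Delta_0B=\Delta_kR_k\cdots R_1B$. The coefficient of $A_k$ gives
\begin{equation}\label{eq:rec}
|P\setminus B|\,g_k(B)=\sum_{B^+}g_k(B^+)-\varepsilon_k(B),
\end{equation}
where $B^+$ runs over the ideals obtained by adding one element to $B$. The numbers $e(P\setminus B)/|P\setminus B|!$ satisfy this recurrence without the last term. By induction on $|P\setminus B|$ they are upper bounds for $g_k(B)$. Hence $g(B)$ is finite, and \eqref{eq:rec} shows that $\varepsilon_k(B)$ converges. It remains to prove that its limit is $0$.

If $P$ is finite, then $A_k$ is eventually empty and $\varepsilon_k(B)=0$.

Let $P$ be infinite. A sequence $B_0,\dots,B_k$ contributing to $\varepsilon_k(B)$ ends at $B_k=A_k\setminus p$. By Lemma~\ref{lem:roots}(a), the element $p$ is deleted at some visit $l\le k+|I|$. Continue the sequence by $B_j=A_j\setminus p$ for $j>k$. This divides its weight by $a_l$, and gives a sequence that contributes to $g_{k+|I|}(B)$ but not to $g_k(B)$. By Lemma~\ref{lem:roots}(b), there is a constant $C$ such that
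\[
g_{k+|I|}(B)-g_k(B)\ge\frac{\varepsilon_k(B)}{Ck}\qquad(k\ge1).
\]
Sum over the multiples $k$ of $|I|$. The left sides have a finite sum and the harmonic series diverges, so $\lim_k\varepsilon_k(B)=0$.
\end{proof}

\subsection{Necessity of $d$-completeness}
\begin{proof}[Proof of the converse in Theorem~\ref{thm:main}]
Let $P$ be a finite minuscule heap in which (C3) fails for the color $j$, so that $\sigma_j(\varnothing)<0$. Definition~\ref{def:game} still makes sense, and Lemmas~\ref{lem:charge}(a,b), \ref{lem:roots}(a) and~\ref{lem:chains} remain valid. The only change in Section~\ref{sec:exchange} is that a single ideal may have negative charge. The right side of \eqref{eq:defect} multiplies such an ideal $B$ by $-a\sigma_i(B)>0$, and kills all other ideals. Hence $R_k\Delta_{k-1}=\Delta_kR_k-E_k$, where $E_k$ has nonnegative entries.

Take $k$ with $A_k=\varnothing$. Then \eqref{eq:rec} holds with $\varepsilon_k(B)$ replaced by the coefficient of $\varnothing$ in
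\[
\sum_{l\le k}R_k\cdots R_{l+1}E_lR_{l-1}\cdots R_1B.
\]
This coefficient is nonnegative, so again $g(B)\le e(P\setminus B)/|P\setminus B|!$ for all $B$. For $B=\varnothing$ it is positive. Indeed, the color $j$ fires at some visit $l\le k$, and both $E_l$ and all the maps $R_n$ send $\varnothing$ to a positive multiple of itself. Thus $g(\varnothing)<e(P)/|P|!$.
\end{proof}

\section{The Weights for Special Families of Shapes}\label{sec:special}
In each family we encode the ideal $A$ by particles on a row of sites, and the numbers $x_i$ by labels $y_i$ of the sites. Charges are read off from \eqref{eq:charge}.

\subsection{Ordinary shapes}
Color $[\lambda]$ by the contents $1-d,\dots,\lambda_1-1$, with $m_{i,i\pm1}=1$ and all other $m_{ij}=0$. Encode a partition $\nu\subseteq\lambda$ by particles at the sites $\nu_j-j+1$, for $1\le j\le d$. Let $o_i$ be $1$ if site $i$ is occupied and $0$ otherwise. Then
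\begin{equation}\label{eq:sites}
\sigma_i=o_i-o_{i+1},\qquad x_i=y_{i+1}-y_i,
\end{equation}
where initially $y_i=i$. Firing $i$ exchanges both the labels and the occupancies of the sites $i$ and $i+1$. The particles carry the labels $l_j=\lambda_j-j+1$.

We claim that before sweep $t\le d$, the sites $1-d,\dots,\lambda_t$ carry the labels
\[
l_1,\dots,l_{t-1},\ 1-d,\ 2-d,\ \dots,\ l_t.
\]
This holds for $t=1$. If it holds for $t$, then all later sites are vacant. The colors $i>\lambda_t$ only permute vacant sites, and the color $\lambda_t$ has charge $1$ and does not fire. The colors $\lambda_t-1,\dots,t-d$ then fire and carry $l_t$ past all smaller labels. The remaining colors have $x_i<0$. This proves the claim for $t+1$, and shows that $[\lambda]$ is emptied in $d$ sweeps, with
\begin{equation}\label{eq:young}
a(t,i)=\lambda_t-i\qquad\text{for } t-d\le i\le\lambda_t.
\end{equation}

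Let $T\in\RT(\mu,d)$. Column strictness gives $c(u)\ge T(u)-d$ for all $u$. If also $c(u)<\lambda_{T(u)}$ for all $u$, then $T$ has the same positive factors in \eqref{eq:main} and \eqref{eq:oof}. Otherwise we argue as in \cite[\S3.2]{MZ}. Take a cell $u$ with $c(u)\ge\lambda_{T(u)}$ that is leftmost in its row among such cells. It has a left neighbor $v$, and $c(u)-1<\lambda_{T(v)}\le\lambda_{T(u)}$. So $c(u)=\lambda_{T(u)}$ and both products vanish. The prefactors agree by the case $\mu=\varnothing$. Thus \eqref{eq:main} is \eqref{eq:oof}.

\subsection{Shifted shapes}
\begin{proof}[Proof of Theorem~\ref{thm:shifted}]
Color the shifted diagram $\{(i,j):1\le i\le d,\ i\le j<i+\lambda_i\}$ by contents. Put $m_{01}=2$, put $m_{ij}=1$ for all other pairs with $|i-j|=1$, and put $m_{ij}=0$ otherwise. Then (C1)--(C3) hold. Encode a strict partition by particles at its parts, among the sites $1,\dots,\lambda_1$. The colors $i\ge1$ behave as in \eqref{eq:sites}. For the color $0$ we have $\sigma_0=1-2o_1$ and $x_0=y_1$; firing it removes the particle from site $1$ and negates $y_1$.

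Put $b_t=\lambda_t+t-1$. We claim that before sweep $t\le d$, the sites $1,\dots,b_t$ carry the labels
\[
-\lambda_{t-1},\dots,-\lambda_1,\ 1,\ 2,\ \dots,\ \lambda_t,
\]
and the particles are those labeled $\lambda_t,\dots,\lambda_d$. This holds for $t=1$. If it holds for $t$, the colors above $b_t$ only permute vacant sites, and the color $b_t$ does not fire. The colors $b_t-1,\dots,0$ then all fire. They carry the label $\lambda_t$ to site $1$ and negate it. This proves the claim, and shows that $a(t,i)=w(t,i)$ for all colors $i\le b_t$.

These weights are positive for $i<b_t$ and zero for $i=b_t$. Since $\lambda$ is strict, $b_t$ is weakly decreasing. As above, a tableau having a cell with $c(u)\ge b_{T(u)}$ has one with $c(u)=b_{T(u)}$. Hence the products of the $a$'s and of the $w$'s agree for every $T\in\RT^*(\mu,d)$. Now apply Theorem~\ref{thm:main} to $\mu$ and to $\varnothing$.
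\end{proof}

\begin{example}\label{ex:shifted}
For $\lambda=(3,2)$ and $\mu=(2)$ the tableaux are $11$, $21$ and $22$. Since $g^\lambda=2$, we get $g^\lm=3!\cdot\frac2{5!}\,(3\cdot2+2\cdot2+2\cdot5)=2$.
\end{example}

\subsection{Cylindric shapes}
Let $0<d<n$, and let $P$ be a nonempty proper order ideal of the cylinder $\Z^2/\Z(d,d-n)$. Color the cells by their contents modulo $n$, represented in $I=\{-n,\dots,-1\}$. Let $m_{ij}$ be the number of signs for which $j\equiv i\pm1\pmod n$. Each color class is a diagonal with no least element, and (C1)--(C3) hold.

Let row $j\in\Z$ of the preimage of $P$ in $\Z^2$ end in column $\lambda_j$, and translate so that $\lambda_1=0$. The encoding \eqref{eq:sites} now uses an $n$-periodic set of particles, and each exchange is repeated with period $n$. The particle labeled $0$ and its translates move one step to the left at every visit, while the other labels stay in increasing order. So every visit fires, and
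\[
a_k=\text{the $k$th positive integer not divisible by $n$.}
\]
Visit $k$ deletes a cell exactly when the site $-a_k$ is initially vacant, that is, when $a_k$ is a hook length in row $1$ of the preimage. Let $K$ be the set of these $k$.

Call a strictly order-reversing map $\tau$ from an ideal to $\{1,2,\dots\}$ a \emph{numbering} if $\tau(u)\equiv-c(u)\pmod n$ for all $u$. The deletion times form the unique numbering $\tau_P$ of $P$ with image $K$. Theorem~\ref{thm:main} now reads as follows.

\begin{corollary}\label{cor:cyl}
For a cylindric skew shape $\PF$,
\[
e(\PF)=|\PF|!\sum_\tau\frac{\prod_{k\in\tau(F)\setminus K}a_k}{\prod_{k\in K\setminus\tau(F)}a_k},
\]
where $\tau$ runs over the numberings of $F$ that agree with $\tau_P$ at all but finitely many cells.
\end{corollary}

\begin{example}
For $n=3$ and $d=2$ the cylinder is a chain. If row $1$ has hook lengths $1,4,7,\dots$ and $|\PF|=2$, the corollary gives
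\[
1=2!\left(\frac1{1\cdot4}+\frac2{1\cdot4\cdot7}+\frac{2\cdot5}{1\cdot4\cdot7\cdot10}+\cdots\right).
\]
\end{example}

\section{Reverse Plane Partition $q$-Analogues}\label{sec:q}
In this section $P$ is a finite colored $d$-complete poset.

\subsection{A general identity}
Fix $r\colon P\to\Z$ with $r(v)-r(u)\in\{0,1\}$ whenever $v$ covers $u$. Let $\rpp^r_\PF(q)=\sum_\pi q^{|\pi|}$, summed over the maps $\pi\colon\PF\to\Z_{\ge0}$ for which $\pi-r$ is order-preserving. For $r=0$ these are reverse plane partitions. If $P$ is an ordinary or shifted shape and $r$ is the row index, they are semistandard tableaux with entries starting from $0$.

For $T\in\cOOT(\PF)$ with sequence $(B_k)$, set $\rho_k=0$ if $B_k\ne B_{k-1}$. Otherwise set
\[
\rho_k=\begin{cases}r(b)+1&\text{if $B_k$ has a maximal element $b$ of color $i_k$,}\\ -r(b)&\text{if $P\setminus B_k$ has a minimal element $b$ of color $i_k$,}\\ 0&\text{if neither holds.}\end{cases}
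\]
Let $p_r(T)=\sum_{u\in\PF}r(u)+\sum_k\rho_ka_k$. The terms $\rho_ka_k$ vanish once $A_{k-1}$ is empty.

\begin{theorem}\label{thm:r}
We have
\[
\rpp^r_\PF(q)=\prod_{u\in P}\frac1{1-q^{\tilde h(u)}}\sum_{T\in\cOOT(\PF)}q^{p_r(T)}\prod_{u\in F}\bigl(1-q^{a(T(u),c(u))}\bigr).
\]
\end{theorem}

We use one variable $z_i$ for each color. For ideals $B\subseteq A$, let
\[
Z_{A/B}=\sum_\pi\prod_{u\in A\setminus B}z_{c(u)}^{\pi(u)},
\]
summed over order-preserving $\pi\colon A\setminus B\to\Z$ with $\pi\ge-r$. Put $Z_{A/B}=0$ if $B\not\subseteq A$. These series count lattice points in rational polyhedra, so they are rational functions. Let $s_i$ act on rational functions by $z_i\mapsto z_i^{-1}$ and $z_j\mapsto z_jz_i^{m_{ij}}$ for $j\ne i$.

The next lemma is proved by reflecting the entries of one color within their allowed intervals. This operation is the toggle in Pak's proof of the hook length formula \cite{Pak}.

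\begin{lemma}\label{lem:toggle}
Let $B\subseteq A$ be ideals with $\sigma_i(A)\le0$. If $\sigma_i(A)=0$, put $A'=A$ and $\kappa=1$. If $\sigma_i(A)=-1$, let $A'$ be $A$ minus its maximal element of color $i$, and put $\kappa=1-z_i$. Then
\[
\kappa\,Z_{A/B}=\begin{cases}
z_i^{-r(b)}\,s_iZ_{A'/B}&\text{if }\sigma_i(B)=1,\\
s_iZ_{A'/B}&\text{if }\sigma_i(B)=0,\\
z_i^{r(b)+1}\,s_iZ_{A'/B}+(1-z_i)\,s_iZ_{A'/(B\setminus b)}&\text{if }\sigma_i(B)=-1,
\end{cases}
\]
where $b$ is the element of color $i$ that can be added to or deleted from $B$.
\end{lemma}

\begin{proof}
Write $z=z_i$, and expand everything as Laurent series in the other variables over $\mathbb Q(z)$. On such series $s_i$ acts term by term. All the skew posets in the statement have the same elements of colors other than $i$. Fix order-preserving values $\pi\ge-r$ on these elements. We compare the contributions of this choice, leaving out the common monomial in the other variables.

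Let $p_1<\dots<p_n$ be the elements of color $i$ in $A\setminus B$. Form the multiset that contains $\pi(u)$ exactly $m_{i,c(u)}$ times for each $u\in A\setminus B$, and let $\Sigma$ be its sum. Then $s_i$ multiplies the common monomial by $z^\Sigma$. Split the multiset into $N_0,\dots,N_n$, where $N_j$ comes from the elements lying above exactly $j$ of $p_1,\dots,p_n$.

Suppose first that $n\ge1$. By (C2) and \eqref{eq:charge},
\[
|N_0|=1-\sigma_i(B),\qquad |N_1|=\dots=|N_{n-1}|=2,\qquad |N_n|=1+\sigma_i(A).
\]
By (C1), the values $\pi(p_j)$ range independently over the intervals $[\max N_{j-1},\min N_j]$. Here $\max N_0$ means $-r(p_1)$ if $N_0$ is empty, and $\min N_n$ means $\infty$ if $N_n$ is empty. The remaining conditions $\pi(p_j)\ge-r(p_j)$ are automatic, since $r$ is order-preserving.

Let $C$ be the contribution to $\kappa Z_{A/B}$. It has a factor $\sum_{t=\alpha}^\beta z^t$ for each finite interval $[\alpha,\beta]$. If $A'\ne A$, the last interval is of the form $[\alpha,\infty)$, and together with $\kappa$ it gives a factor $z^\alpha$. The elements of color $i$ in $A'\setminus B$ are those with finite intervals. Since
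\[
\sum_{t=\alpha}^\beta z^{-t}=z^{-\alpha-\beta}\sum_{t=\alpha}^\beta z^t,
\]
also for an empty interval, the contribution to $s_iZ_{A'/B}$ is $z^\gamma C$, where $\gamma$ is $\Sigma$ minus the sum of all finite endpoints. Each member of $N_1,\dots,N_n$ is used once as an endpoint. Therefore $\gamma$ equals $r(p_1)$, $0$ or $\min N_0$ when $\sigma_i(B)$ is $1$, $0$ or $-1$, respectively. This proves the first two cases, since $b=p_1$ in the first.

In the third case, the extra value $\pi(b)$ in $A'\setminus(B\setminus b)$ ranges over $[-r(b),\gamma]$. The minimum $\gamma$ is attained at an element $u$ that covers $b$, so $\gamma\ge-r(u)\ge-r(b)-1$. Hence the contribution to $(1-z)s_iZ_{A'/(B\setminus b)}$ is
\[
(1-z)\,z^\gamma C\sum_{t=-r(b)}^\gamma z^{-t}=\bigl(1-z^{\gamma+r(b)+1}\bigr)C.
\]
Adding $z^{r(b)+1}z^\gamma C$ gives $C$, as required.

Now suppose that $n=0$. Then $|N_0|=\sigma_i(A)-\sigma_i(B)$ by \eqref{eq:diff}, which leaves three possibilities. If both charges are $0$, then $Z_{A/B}$ is fixed by $s_i$. If both are $-1$, the same is true, and moreover $Z_{A'/B}=0$ and $A'\setminus(B\setminus b)=A\setminus B$. If $\sigma_i(A)=0$ and $\sigma_i(B)=-1$, the previous paragraph applies with $C=1$ and $N_0=\{\gamma\}$.
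\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:r}]
Starting from $Z_{P/F}$, apply Lemma~\ref{lem:toggle} at each firing in turn, until only $Z_{\varnothing/\varnothing}=1$ is left. This writes $Z_{P/F}$ as a sum over the sequences in Lemma~\ref{lem:chains}. At a firing visit $k$, the reflections from the earlier firings turn $z_{i_k}$ into a monomial $\xi_k$ of degree $a_k$, as in the proof of Lemma~\ref{lem:roots}. The visit contributes $1-\xi_k$ if $B_k\ne B_{k-1}$, and $\xi_k^{\rho_k}$ otherwise. It contributes a further factor $1/(1-\xi_k)$ if $A_k\ne A_{k-1}$. Finally, set all $z_i=q$ and multiply by $\prod_{u\in\PF}q^{r(u)}$.
\end{proof}

\subsection{The two $q$-analogues}
\begin{proof}[Proof of Theorem~\ref{thm:q}]
Take $r=0$ in Theorem~\ref{thm:r}. The case $F=\varnothing$ shows that the prefactor is $\rpp_P(q)$. Let $k$ be the visit to $c(u)$ in sweep $t$. Then $u$ is maximal in $B_k=B_{k-1}$ exactly when $t<T(u)$ and $(u,t)$ is admissible. Hence $p_0(T)=p^-(T)$, which proves the theorem for one sign.

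For the other sign we use the regrouping of set-valued tableaux from \cite[\S8.3]{MZ}. Consider
\[
\sum_S\ \prod_{u\in F}(-1)^{|S(u)|-1}\prod_{t\in S(u)}\bigl(1-q^{a(t,c(u))}\bigr),
\]
where $S$ assigns nonempty subsets of $\{1,\dots,d\}$ to the elements of $F$, in such a way that every choice of representatives is a reverse tableau. Fix $T=\max S$. The other members of the sets $S(u)$ then form an arbitrary set of admissible pairs with $t<T(u)$. Summing over these sets gives $q^{p^-(T)}\prod_u(1-q^{a(T(u),c(u))})$. Fixing $T=\min S$ instead gives the same expression with $p^+(T)$. So the two sums are equal.
\end{proof}

\begin{remark}\label{rem:hooks}
The Peterson--Proctor formula states that $\rpp_P(q)=\prod_u(1-q^{h(u)})^{-1}$; see \cite{NO}. Comparing it with the case $F=\varnothing$, $r=0$ of Theorem~\ref{thm:r} shows that $h$ and $\tilde h$ have the same multiset of values.
\end{remark}

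\begin{remark}
For a Young diagram, every admissible pair $(u,t)$ of an Okounkov--Olshanski tableau satisfies $t-d\le c(u)\le\lambda_t$, by column strictness and by comparison with the left neighbor of $u$. So \eqref{eq:young} applies to all weights in Theorem~\ref{thm:q}. After the substitution $t\mapsto d+1-t$, the exponents $p^+$ and $p^-$ become the exponents $p$ and $p^*$ of \cite{MZ}.
\end{remark}

\section{Enumerating Okounkov--Olshanski Tableaux}\label{sec:count}

\subsection{A Pfaffian for shifted shapes}
We use the following theorem on paths with partly free endpoints.

\begin{theorem}[{Stembridge \cite[Thm.~3.2]{Ste1}}]\label{thm:stem}
In a finite acyclic digraph, take vertices $u_1,\dots,u_n$ and an ordered list of distinct targets $v_1,\dots,v_\ell,w_1,w_2,\dots$, where $\ell\le n$ and $n+\ell$ is even. Suppose that for $i<j$, every path from $u_i$ to a target meets every path from $u_j$ to an earlier target. Let $W_{it}$ and $M_{ij}$ count the paths from $u_i$ to $w_t$ and to $v_{\ell+1-j}$, and let $Q_{ij}=\sum_{s<t}(W_{is}W_{jt}-W_{it}W_{js})$. Then $\Pf\left(\begin{smallmatrix}Q&M\\-M^{\mathsf T}&0\end{smallmatrix}\right)$ counts the families of vertex-disjoint paths that join $u_i$ to $v_i$ for $i\le\ell$ and to some $w_t$ for $i>\ell$.
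\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:pf}]
For $T\in\RT^*(\mu,d)$, let $\eta_{t,j}$ be the number of entries greater than $t$ in row $j$. By column strictness, $\eta_{t,j}=0$ when $t+j>d$. The tableaux correspond to the nonnegative integer arrays with this property such that $\eta_{0,j}=\mu_j$ and, for $t,j\ge1$,
\begin{equation}\label{eq:interlace}
\eta_{t,j}\le\eta_{t-1,j},\qquad \eta_{t,j}>\eta_{t-1,j+1}\ \text{ whenever }\eta_{t-1,j+1}>0.
\end{equation}
Put $\eta_{t,0}=\lambda_t+t$ for $1\le t\le d$. These numbers weakly decrease. So by Theorem~\ref{thm:shifted}, the term of $T$ is nonzero exactly when $\eta_{t-1,1}<\eta_{t,0}$ for all $t$.

For such a tableau and $1\le i\le d$, consider the lattice points
\[
\{(x,t):1\le t\le i,\ \ \eta_{t-1,i-t+1}<x\le\eta_{t,i-t}\}.
\]
They form a path with steps $(-1,0)$ and $(-1,-1)$ that starts at $u_i=(\lambda_i+i,i)$. It ends at $v_i=(\mu_i+1,1)$ if $i\le\ell$, and at one of the points $w_t=(1,t)$ if $i>\ell$. The first inequality in \eqref{eq:interlace} says that at each height $t\le i$ reached by path $i+1$, path $i$ is also present and lies strictly to its right.

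Two disjoint paths with these steps keep their left-to-right order. If $i<j$, then $\lambda_j+j\le\lambda_i+i$, so a path from $u_j$ that avoids a path from $u_i$ stays to its left and can only end at a later target. This verifies the hypothesis of Theorem~\ref{thm:stem}. It also shows that every disjoint family comes from exactly one array as above.

There are $\binom{\lambda_i+i-1}{i-t}$ paths from $u_i$ to $w_t$, and $\binom{\lambda_i-\mu_j+i-1}{i-1}$ from $u_i$ to $v_j$. If $d+\ell$ is odd, add an isolated vertex $u_{d+1}=w_{d+1}$. Theorem~\ref{thm:stem} now gives the result.
\end{proof}

\begin{example}
For $\lambda=(3,2)$ and $\mu=(2)$ we have $M=(1,1,0)^{\mathsf T}$, $Q_{12}=Q_{13}=1$ and $Q_{23}=4$. The Pfaffian is $0-1+4=3$, in agreement with Example~\ref{ex:shifted}.
\end{example}

\begin{remark}\label{rem:det}
Given an ordinary shape $\lm$ with $d$ rows, add $(d,d-1,\dots,1)$ to both partitions. The first $d$ columns of each shifted tableau are then forced, and the other cells have the weights of \eqref{eq:oof}. Since now $\ell=d$, the Pfaffian reduces to a determinant, and we recover
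$\OOT(\lm)=\det\bigl[\binom{\lambda_i-\mu_j+j-1}{i-1}\bigr]_{i,j=1}^d$ from \cite[Thm.~1.2]{MZ}.
\end{remark}

\subsection{General $d$-complete posets}
Let $P$ be finite. In place of lattice paths we use a birational transformation, which is an instance of the geometric crystal action of Berenstein and Kazhdan \cite{BK}. For positive numbers $y=(y_u)_{u\in F}$ and a color $i$, put $K_u=1+\sum y_v$, summed over $v\in F$ of color $i$ with $v>u$. Define
\[
(\theta_iy)_u=\begin{cases}\dfrac{y_u}{K_u(K_u+y_u)}&\text{if }c(u)=i,\\[8pt] y_uK_u^{m_{i,c(u)}}&\text{otherwise,}\end{cases}
\qquad
\phi_i(y)=\Bigl(1+\sum_{v\in F,\ c(v)=i}y_v\Bigr)^{\sigma_i(\varnothing)}.
\]
The exponent $\sigma_i(\varnothing)$ is $1$ if $P$ has a minimal element of color $i$, and $0$ otherwise.

\begin{theorem}\label{thm:product}
Let $j_1,\dots,j_L$ be the colors that fire until $P$ is emptied. Let $y^{(0)}=(\zeta,\dots,\zeta)$ and $y^{(l)}=\theta_{j_l}y^{(l-1)}$. Then $\prod_{l=1}^L\phi_{j_l}(y^{(l-1)})$ is a polynomial in $\zeta$ of degree $|F|$ with leading coefficient $|\cOOT(\PF)|$. This number can be computed in polynomial time.
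\end{theorem}

\begin{proof}
Let $u_1,\dots,u_n$ be a linear extension of $F$, and put $F_s=\{u_1,\dots,u_s\}$. In $V_F$ define
\[
\psi(y)=(1+y_{u_n}U_{c(u_n)})\cdots(1+y_{u_1}U_{c(u_1)})\,\varnothing.
\]
By Lemma~\ref{lem:charge}(b), $U_{c(u_s)}$ preserves $V_{F_s}$. So the factor of $u_s$ acts within $V_{F_s}$.

Fix $i$ and put $G(K)=K^{H_i}(1+K^{-1}D_i)$ for $K>0$. For $j\ne i$, \eqref{eq:diff} and \eqref{eq:comm} give $G(K)U_j=K^{m_{ij}}U_jG(K)$. If $c(u_s)=i$, then on $V_{F_s}$ we have, for $t>0$,
\[
G(K)(1+tU_i)=\Bigl(1+\frac t{K(K+t)}U_i\Bigr)G(K+t).
\]
Indeed, both sides fix the single ideals of Section~\ref{sec:exchange}. On a pair $\{B,U_iB\}$ both have the matrix $\left(\begin{smallmatrix}K+t&1\\t/K&1/K\end{smallmatrix}\right)$. Move $G(1)=1+D_i$ through all the factors of $\psi(y)$, and use $G(K)\varnothing=K^{\sigma_i(\varnothing)}\varnothing$. This gives
\[
(1+D_i)\psi(y)=\phi_i(y)\,\psi(\theta_iy).
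\]
The coefficient of $\varnothing$ in $\psi(y)$ is always $1$. So the product in the theorem is the coefficient of $\varnothing$ in $(1+D_{j_L})\cdots(1+D_{j_1})\psi(y^{(0)})$. Now $\psi(y^{(0)})$ is $\zeta^nF$ plus terms of lower degree in $\zeta$, and the first claim follows from Lemma~\ref{lem:chains}.

The polynomial has nonnegative integer coefficients with sum at most $2^{n+L}$, and $L\le|P|^2$. For $\zeta=2^{n+L+2}$, its value divided by $\zeta^n$ is therefore within $1/4$ of the leading coefficient. This quotient is computed by polynomially many additions, multiplications and divisions of positive numbers. Apart from rounding, each operation at most doubles the largest error in the logarithm of a computed number. Hence floating point arithmetic with polynomially many digits determines the leading coefficient.
\end{proof}

\subsection{Staircases}
\begin{proof}[Proof of Theorem~\ref{thm:stair}]
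By \cite[Thm.~1.2]{MZ}, $\OOT(\lm)=\det\bigl[\binom{\lambda'_i}{\mu'_j+i-j}\bigr]_{i,j=1}^{\mu_1}$. The size of the matrix may be increased to $n$, since the new columns vanish above the diagonal and have $1$ on it. For $\lambda=\delta_n$ we have $\lambda_i'=n-i$. Put $b_j=\mu_j'+n-j$. The $(i,j)$ entry is then the coefficient of $t^{b_j}$ in
\[
(t+t^2)^{n-i}=\bigl((t+\tfrac12)^2-\tfrac14\bigr)^{n-i}.
\]
Unitriangular row operations replace these polynomials by $(t+\frac12)^{2n-2i}$. Thus
\[
\OOT(\delta_n/\mu)=\det\left[2^{b_j-2n+2i}\binom{2n-2i}{b_j}\right]
=2^{-|\delta_n/\mu|}\prod_{j=1}^n\frac{(2n-2j)!}{b_j!}\,\det\left[\frac1{(\lambda_i'-\mu_j'-i+j)!}\right].
\]
The last determinant equals $f^{\delta_n/\mu}/|\delta_n/\mu|!$ by Aitken's formula \cite[Cor.~7.16.3]{EC2}. Finally, $(2n-2j)!/b_j!$ is the product of $n-c(u)$ over the cells in column $j$ of $\delta_n/\mu$.
\end{proof}

\section{Final remarks}\label{sec:final}

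\subsection{Relation with the Naruse--Okada formula}
Naruse and Okada \cite{NO} obtain their formula by localizing a Schubert class at a coset of a parabolic subgroup. They expand the localization along a reduced word for the shortest element of the coset, using the $K$-theoretic version of the formula of Andersen--Jantzen--Soergel and Billey \cite{AJS,Bil}. For finite $P$, the colors that fire in Definition~\ref{def:game} form a reduced word for an element of the same coset, usually a longer one. The sum in \eqref{eq:main} is the corresponding expansion, with roots replaced by their heights. This gives a second route to the finite case of \eqref{eq:main}, starting from \cite{NO}. From this point of view, the two formulas differ by the firings of charge $0$, which delete nothing.

\subsection{$q$-analogues for infinite posets}
Theorem~\ref{thm:q} does not carry over unchanged to infinite posets. Take the cylinder with $n=2$ and $d=1$, and let $|\PF|=2$. The series with exponent $p^-$ is
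\[
\sum_{k\ge1}\frac{q^{2k-1}}{(1-q^{2k-1})(1-q^{2k+1})}=\frac q{(1-q)(1-q^2)},
\]
which is $q\cdot\rpp_\PF(q)$. We have not determined the correction for the series \eqref{eq:main} in general.

\subsection{Puzzles}
Morales and Zhu also matched the terms of \eqref{eq:oof} with equivariant Knutson--Tao puzzles. We do not have an analogue of that result. Is there a positive rule for the equivariant structure constants of maximal orthogonal Grassmannians that specializes term by term to Theorem~\ref{thm:shifted}?

\end{document}
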